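# A Short Proof of the Abstraction Theorem for Satisfaction within Fairness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ultes-Nitsche and Wolper showed that a linear-time property can be verified within fairness on an abstraction of a finite-state system, provided the abstraction homomorphism is weakly continuation-closed. This paper gives a short, self-contained proof, made of one induction with three cases and one pigeonhole argument. The original theorem is stated as an equivalence. Its direction from the abstract to the concrete system is proved here under the original hypotheses, with a stronger conclusion. The opposite direction is false as stated. Adding one conjunct to the concrete formula restores the equivalence, and we determine exactly when that conjunct can be omitted. Terminating behaviors are also covered.

*Key Words and Phrases:* relative liveness, behavior abstraction, weak continuation-closure, divergence, temporal logic

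## 1. Introduction

A system satisfies a property *within fairness* if, whatever it has done so far, it can still go on in a way that makes the property true. This is the relative liveness of Henzinger [1992], used as a satisfaction relation. Hiding actions does not in general respect it, because the abstract system may offer continuations that the concrete one has silently lost. The homomorphisms that Ochsenschläger [1992] called *simple*, later renamed *weakly continuation-closed*, are designed to limit such losses.

The resulting preservation theory was developed by Nitsche and Ochsenschläger [1996] and Nitsche and Wolper [1997]. Its full version for temporal logic is the main theorem of Ultes-Nitsche and Wolper [2001, Theorem 8.3]. We cite that paper as [UW], with the numbering of its arXiv version. The theorem asserts that the abstract system satisfies a formula $\eta$ within fairness if and only if the concrete system satisfies a translated formula $R(\eta)$ within fairness.

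The proof in [UW] has two long parts, and we replace both.

The first part is the correctness of $R$. There, Boolean and purely temporal formulas need separate lemmas, and the second lemma goes through eleven cases. We use a stronger induction hypothesis: a translated formula has the right truth value at *every* position, hidden or not. Three cases then suffice.

The second part lifts infinite abstract computations to concrete ones. There, one constructs sets of minimal inverse images, proves them finite and compatible under taking prefixes, and applies König's Lemma. We choose the concrete computation one visible letter at a time, by the pigeonhole principle. No minimality argument is needed.

The tools are standard. Cutting a word into blocks is the usual way to reason about stuttering [Lamport 1983]. The pigeonhole step is the one inside the proof of König's Lemma, and is the familiar reason why finite traces determine infinite traces in image-finite systems (see van Glabbeek [2001]). The last step follows the plan of [UW, Lemma 8.4]. In topological terms, it says that dense sets have dense preimages under feebly open maps [Frolík 1961; Gentry and Hoyle 1971]. No result of these papers is assumed below. Our comparison is with [UW], since we know of no shorter proof and know its precursors only through its account.

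One half of the stated equivalence cannot be proved, because it is false (Section 2). We prove the half used in verification at full strength. Under the same hypotheses, we prove the equivalence with $R(\eta)$ strengthened by "infinitely many actions are visible". The whole proof consists of Lemma 5.2, Lemma 6.1 and Theorem 6.2. Section 7 contains complements.

## 2. An Introductory Example

Consider a server that alternates between $request$ and $result$, starting with $request$, and that may perform an internal action $poll$ at any time. Hide $poll$. The only infinite abstract computation is $(request\cdot result)^\omega$. The visible future of the server is determined by its visible past, and all hypotheses of [UW, Theorem 8.3] hold.

The abstract computation violates $\eta=\Diamond\Box\, result$, so $\eta$ is not satisfied within fairness by the abstract system. Its translation is

$$R(\eta)=\Diamond\Box\big(\varepsilon\vee(\varepsilon\,\mathcal U\,result)\big),$$

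where the proposition $\varepsilon$ marks hidden actions. Every finite computation of the server can be continued by $poll^\omega$, and the result satisfies $R(\eta)$. So the concrete system does satisfy $R(\eta)$ within fairness.

This refutes [UW, Lemma 8.5], the direction from the concrete to the abstract system. Its proof claims that a model of $R(\eta)$ with finitely many visible actions has a prefix all of whose infinite extensions satisfy $R(\eta)$. The word $poll^\omega$ has no such prefix.

## 3. Preliminaries

Alphabets are finite, and $\varepsilon$ is the empty word. We write $pre(\cdot)$ for the set of finite prefixes of a word or of a set of words. For a prefix-closed language $L\subseteq\Sigma^*$, put

$$cont(w,L)=\{s\mid ws\in L\},\qquad lim(L)=\{x\in\Sigma^\omega\mid pre(x)\subseteq L\}.$$

The sets $cont(w,L)$ are prefix-closed, and there are finitely many of them if $L$ is regular. A word of $L$ is *maximal* if it has no proper extension in $L$. When $L$ has no maximal word, $L=pre(lim(L))$.

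Formulas of propositional linear-time temporal logic are built from propositions and $true$ by $\neg$, $\wedge$, $\bigcirc$ and $\mathcal U$. At position $i$ of an $\omega$-word, $\bigcirc\xi$ holds if $\xi$ holds at $i+1$. The formula $\xi\,\mathcal U\,\zeta$ holds at $i$ if $\zeta$ holds at some $j\ge i$ and $\xi$ holds at $i,\dots,j-1$. We write $x\models\xi$ if $\xi$ holds at the first position of $x$. Besides the Boolean abbreviations, we use

$$\Diamond\xi=true\,\mathcal U\,\xi,\qquad \Box\xi=\neg\Diamond\neg\xi,\qquad \xi\,\mathcal B\,\zeta=\neg((\neg\xi)\,\mathcal U\,\zeta).$$

**Definition 3.1.** A set $X$ of $\omega$-words satisfies $\eta$ *within fairness*, written $X\models_{RL}\eta$, if every word of $pre(X)$ extends to some $x\in X$ with $x\models\eta$.

The same notation applies to a set $\mathcal P$ of $\omega$-words in place of $\eta$, with $x\in\mathcal P$ in place of $x\models\eta$.

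## 4. Behavior Abstractions

An *abstraction homomorphism* is a map $h:\Sigma\to\Sigma'\cup\{\varepsilon\}$, applied to words letter by letter. It maps prefix-closed languages to prefix-closed languages. A letter is *hidden* if its image is $\varepsilon$, and *visible* otherwise. An $\omega$-word $x$ is *divergent* if only finitely many of its positions are visible. In that case $h(x)$ is left undefined.

We use the canonical labelings of [UW] and omit them from the notation. An abstract letter $a$ satisfies just the proposition $a$. A concrete letter $c$ satisfies just the proposition $h(c)$, where $\varepsilon$ also counts as a proposition. Thus $h(x)$ is defined exactly when $x\models\Box\Diamond\neg\varepsilon$.

**Definition 4.1.** The homomorphism $h$ is *weakly continuation-closed* on $L$ if for every $w\in L$ there is a word $u$ with $h(w)u\in h(L)$ and

$$cont\big(h(w)u,\,h(L)\big)=cont\big(u,\,h(cont(w,L))\big).\tag{1}$$

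The inclusion $\supseteq$ in (1) always holds.

## 5. Preservation of Linear Properties

A formula is in *$\Sigma'$-normal form* if it is built from $true$, $\neg true$, and the literals $a$ and $\neg a$ for $a\in\Sigma'$, by means of $\wedge,\vee,\bigcirc,\mathcal U,\mathcal B,\Diamond,\Box$. The abbreviations $\Rightarrow$ and $\Leftrightarrow$ are taken to be written out. A formula is *Boolean* if it has no temporal operator.

The following translation is that of [UW, Definition 7.4], with its two stages merged into one recursion (see also Nitsche [1994]).

**Definition 5.1.** If $\eta$ is Boolean, let $R(\eta)=\varepsilon\,\mathcal U\,N(\eta)$, where $N$ replaces each literal $\neg a$ by $\neg a\wedge\neg\varepsilon$. On all other formulas, $R$ commutes with $\wedge,\vee,\mathcal B,\Diamond$, and

$$
\begin{aligned}
R(\xi\,\mathcal U\,\zeta)&=(\varepsilon\vee R(\xi))\,\mathcal U\,R(\zeta),\\
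R(\Box\xi)&=\Box(\varepsilon\vee R(\xi)),\\
R(\bigcirc\xi)&=\varepsilon\,\mathcal U\,\big(\neg\varepsilon\wedge\bigcirc(\varepsilon\,\mathcal U\,R(\xi))\big).
\end{aligned}
$$

**Lemma 5.2.** *Let $\eta$ be in $\Sigma'$-normal form and let $x\in\Sigma^\omega$ be non-divergent. Then $x\models R(\eta)$ if and only if $h(x)\models\eta$.*

*Proof.* Cut $x$ into *blocks* after each visible letter, so that block $k$ is mapped to the $k$th letter of $h(x)$. A formula $\varepsilon\,\mathcal U\,\varphi$ holds at a position exactly when $\varphi$ holds there or later in the same block. We prove by induction on $\eta$:

> At every position of block $k$, the formula $R(\eta)$ has the truth value that $\eta$ has at position $k$ of $h(x)$.

*$\eta$ is Boolean.* At the last position of block $k$, $N(\eta)$ has the required value. At a hidden position, all formulas $a$ and $\neg a\wedge\neg\varepsilon$ are false. As $N(\eta)$ is monotone in these, it can hold there only if it holds at the last position too. So $\varepsilon\,\mathcal U\,N(\eta)$ has the required value throughout the block.

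*$\eta=\bigcirc\xi$.* Anywhere in block $k$, $R(\eta)$ says that $R(\xi)$ holds somewhere in block $k+1$. By induction, this means that $\xi$ holds at position $k+1$ of $h(x)$.

*All other operators.* By induction, the translated operands are constant on blocks. The disjunct $\varepsilon$ in the clauses for $\mathcal U$ and $\Box$ can therefore be deleted. Indeed, $\varepsilon\vee R(\xi)$ is required until $R(\zeta)$ first holds, or forever. With each of its positions, this stretch contains the visible end of that block. There $R(\xi)$ must hold, so it holds on the whole block.

After this deletion, $R(\eta)$ applies the outer operator of $\eta$ to the translated operands. From any position of block $k$ onwards, their values are those of the original operands from position $k$ onwards, with each position repeated a finite, nonzero number of times. Such repetition does not affect $\neg$, $\wedge$ or $\mathcal U$, and every operator in question is composed of these. ∎

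## 6. Preservation of Properties Satisfied within Fairness

Equation (1) concerns finite words. The next lemma takes us to infinite ones.

**Lemma 6.1.** *Let $L$ be prefix-closed and regular, $w\in L$, and $y\in\Sigma'^\omega$. If $pre(y)\subseteq h(cont(w,L))$, then $y=h(x)$ for some $x$ with $wx\in lim(L)$.*

*Proof.* Write $y=ay'$ with $a\in\Sigma'$. For $z\in pre(y')$, cut a preimage of $az$ in $cont(w,L)$ after its first visible letter. This shows that $z\in h(cont(ws,L))$ for some $s$ with $h(s)=a$ and $ws\in L$. There are only finitely many such languages, so one of them contains infinitely many prefixes of $y'$. Being prefix-closed, it contains them all. Thus $ws$ and $y'$ again satisfy the hypothesis. Repeat this step forever, and let $x$ be the concatenation of the chosen words $s$. ∎

**Theorem 6.2.** *Let $L\subseteq\Sigma^*$ be prefix-closed and regular, let $h$ be weakly continuation-closed on $L$, and suppose that $h(L)$ has no maximal word. For every $\eta$ in $\Sigma'$-normal form,*

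$$lim(h(L))\models_{RL}\eta\quad\Longleftrightarrow\quad lim(L)\models_{RL}R(\eta)\wedge\Box\Diamond\neg\varepsilon .$$

*In particular, $lim(h(L))\models_{RL}\eta$ implies $lim(L)\models_{RL}R(\eta)$, and these two statements are equivalent if $lim(L)$ contains no divergent word.*

*Proof.* By Lemma 5.2, an $\omega$-word satisfies $R(\eta)\wedge\Box\Diamond\neg\varepsilon$ exactly when its image is defined and satisfies $\eta$.

"$\Rightarrow$": Let $w\in L$, and take $u$ as in (1). Since $h(w)u\in h(L)=pre(lim(h(L)))$, some word $h(w)uy\in lim(h(L))$ satisfies $\eta$. By (1), $pre(uy)\subseteq h(cont(w,L))$. Lemma 6.1 now extends $w$ to a word of $lim(L)$ with image $h(w)uy$, as required.

"$\Leftarrow$": The preceding paragraph, applied to the formula $true$, shows that $L=pre(lim(L))$. Any word of $pre(lim(h(L)))$ is $h(w)$ for some $w\in L$. By assumption, $w$ extends to some $x\in lim(L)$ with $h(x)\models\eta$. The word $h(x)$ extends $h(w)$ and lies in $lim(h(L))$. ∎

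**Remark 6.3.** The same two paragraphs show, for every $\mathcal P\subseteq\Sigma'^\omega$, that $lim(h(L))\models_{RL}\mathcal P$ if and only if $lim(L)\models_{RL}h^{-1}(\mathcal P)$. Regularity is used only to know that there are finitely many languages $h(cont(w,L))$.

## 7. Improving the Results

We first determine for which systems the equivalence holds as printed in [UW], without the added conjunct.

**Theorem 7.1.** *For $L$ and $h$ as in Theorem 6.2, the following are equivalent.*

*(i) For every $\eta$ in $\Sigma'$-normal form, $lim(L)\models_{RL}R(\eta)$ implies $lim(h(L))\models_{RL}\eta$.*

*(ii) Every $v\in h(L)$ is a prefix of $h(w)$ for some $w\in L$ that has no divergent extension in $lim(L)$.*

*Proof.* Assume (ii) and $lim(L)\models_{RL}R(\eta)$. Given $v$, take $w$ as in (ii). Since $L=pre(lim(L))$, some $x\in lim(L)$ extends $w$ and satisfies $R(\eta)$. It is not divergent, so $h(x)\in lim(h(L))$ extends $v$ and satisfies $\eta$ by Lemma 5.2.

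Now suppose that (ii) fails for $v=v_1\cdots v_n$, and put

$$\eta=\Diamond\Box\neg true\ \vee\ \bigvee_{i=1}^n\bigcirc^{i-1}\neg v_i .$$

This formula says that a word does not begin with $v$, so $lim(h(L))\not\models_{RL}\eta$. On the other hand, every divergent word satisfies the first disjunct of $R(\eta)$. If $x\in lim(L)$ violates $R(\eta)$, then $h(x)$ is therefore defined, and it begins with $v$ by Lemma 5.2. By the choice of $v$, every sufficiently long prefix of $x$ has a divergent extension in $lim(L)$, and that extension satisfies $R(\eta)$. Hence $lim(L)\models_{RL}R(\eta)$. ∎

We next allow maximal words. For a prefix-closed language $K$ and a new letter $\#$, let $xtd(K)$ consist of $K$ and all words $w\#^k$ with $w$ maximal in $K$. Theorem 9.5 of [UW] asserts the equivalence between $\eta$ on $lim(xtd(h(L)))$ and $R(\eta)$ on $lim(xtd(L))$. It labels $\#$ by $\varepsilon$ on both sides and permits $\Box\varepsilon$ inside $\eta$.

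In that form, both directions fail. Take $L=\{\varepsilon,a\}$ and $h(a)=a$, so that both behaviors are $\{a\#^\omega\}$. This word satisfies $\Diamond\neg a$ but not $R(\Diamond\neg a)$. It also satisfies $R(\Box a)$ but not $\Box a$.

The remedy is to keep $\#$ visible, as is done inside the proof in [UW], from which we take the following construction. Call $w\in L$ *silent* if $h(cont(w,L))=\{\varepsilon\}$, and put

$$L_\#=L\cup\{w\#^k\mid w\text{ silent},\ k\ge1\},\qquad h(\#)=\#.$$

Now $\#$ is an ordinary proposition, and $\Box\#$ takes the place of $\Box\varepsilon$ in abstract formulas.

**Theorem 7.2.** *Let $h$ be weakly continuation-closed on the prefix-closed regular language $L$. For every $\eta$ in $(\Sigma'\cup\{\#\})$-normal form,*

$$lim(xtd(h(L)))\models_{RL}\eta\quad\Longleftrightarrow\quad lim(L_\#)\models_{RL}R(\eta)\wedge\Box\Diamond\neg\varepsilon .$$

*Proof.* We check the hypotheses of Theorem 6.2 for $L_\#$. This language is prefix-closed. It is regular because silence of $w$ depends only on $cont(w,L)$.

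Let $w\in L$. If $h(w)$ is maximal in $h(L)$, then $w$ is silent. Conversely, let $w$ be silent. The left side of (1) is nonempty, which forces $u=\varepsilon$, and (1) then says that $h(w)$ is maximal. Hence $h(L_\#)=xtd(h(L))$, which has no maximal word.

It remains to verify the inclusion $\subseteq$ of (1) for $L_\#$. If $w$ contains $\#$, take $u=\varepsilon$; both sides are then $\#^*$. If $w\in L$, keep the word $u$ given for $L$. A word on the left has the form $z\#^k$, where $h(w)uz\in h(L)$, and $h(w)uz$ is maximal if $k>0$. By (1) for $L$, we have $uz=h(s)$ with $ws\in L$. If $k>0$, then $ws$ is silent. So $ws\#^k\in L_\#$, and $z\#^k$ lies on the right. ∎

Finally, [UW] quotes from Nitsche and Ochsenschläger [1996] that weak continuation-closure is necessary when arbitrary sets of $\omega$-words are admitted as properties. For non-terminating behaviors, this also has a short proof.

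**Lemma 7.3.** *Let $L$ be prefix-closed, and let neither $L$ nor $h(L)$ have a maximal word. Suppose that $lim(h(L))\models_{RL}\mathcal P$ implies $lim(L)\models_{RL}h^{-1}(\mathcal P)$ for every $\mathcal P\subseteq\Sigma'^\omega$. Then $h$ is weakly continuation-closed on $L$.*

*Proof.* Fix $w\in L$. Let $Y$ be the set of images of the non-divergent extensions of $w$ in $lim(L)$, and let $\mathcal P=\Sigma'^\omega\setminus Y$. The prefix $w$ shows that $lim(L)\not\models_{RL}h^{-1}(\mathcal P)$. So there is a $v\in h(L)$ all of whose extensions in $lim(h(L))$ lie in $Y$. Lengthening $v$ along one of them, we may assume $v=h(w)u$. Every $vz\in h(L)$ is a prefix of a word of $Y$, so $uz\in h(cont(w,L))$. This proves (1). ∎

## 8. Conclusion

The abstraction theorem rests on two facts. Translated formulas keep their truth value from one visible action to the next. In a finite-state system, an infinite abstract computation can be lifted as soon as all its prefixes can. Weak continuation-closure supplies exactly those finite lifts.

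The qualification that the original Theorem 8.3 needs concerns divergent computations, which may satisfy a translated formula without representing any infinite abstract computation. They do no harm when a property is carried from the abstraction to the system. Once they are excluded as witnesses, properties are carried in both directions.
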